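# A short proof that the standard model for a torus of rank $r$ has injective dimension $r$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, purely algebraic proof of Greenlees's theorem that the standard abelian model $\mathcal A(G)$ for a torus $G$ has injective dimension equal to the rank of $G$. The proof uses only the definition of $\mathcal A(G)$ and textbook homological algebra. In particular, it avoids an assertion about direct sums of injectives used in the original argument, which we show fails in rank two.

## 1. Introduction

Let $G$ be a torus of rank $r\ge 0$. Greenlees [2] introduced an abelian category $\mathcal A=\mathcal A(G)$ to model rational $G$-equivariant cohomology theories. We prove the following result of his [3, Theorem 4.1].

**Theorem.** *The category $\mathcal A(G)$ has injective dimension exactly $r$.*

**Previous work.** The case $r=1$ is in [1], and the upper bound $2r$ is [2, Theorem 5.3]. The argument in [3] starts from that bound and lowers it by a double induction. It covers objects, up to smaller support, by sums of representation spheres, and resolves the spheres by Cousin complexes. Exactness of these complexes is deduced from cofibre sequences of $G$-spaces, using the homology theory constructed in [2]. The argument also takes from [2] a structure theorem for torsion objects, an explicit supply of injectives, and the assertion that sums of these injectives are injective.

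The theorem is quoted in later work, such as [4] and the recent preprint [6]. I know of no other proof in arbitrary rank, though I have seen only part of [6].

**What is new.** The proof below uses no results from [1]–[3]. It needs no equivariant homotopy theory, preliminary bound, explicit injectives or Cousin complex. It also closes a gap: for the category defined in [2, 3], the assertion about sums of injectives is false when $r=2$ (Section 7).

The method imitates the change-of-rings proof of Hilbert's syzygy theorem. Let $\mathcal O/A$ be the quotient of the unit object by the Euler classes of a set $A$ of $c$ independent characters.

1. Injectivity can be tested on twists of the objects $\mathcal O/A$.
2. Passing to the part of an injective resolution killed by $A$ creates cohomology only in degrees at most $c$.
3. An object killed by $A$ lives on a torus of dimension $r-c$. Chains of connected subgroups of that torus contribute at most $r-c$ further degrees.

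**Sources of ideas.** Treating spheres as line bundles comes from [2, 3], and Lemma 1 is a weak form of [3, Proposition 3.1], proved here directly. Lemma 2 adapts the classical construction of associated primes, and is used as in the Baer–Auslander criterion. The complex in Section 4 is a version of the adelic cochain complex of [5].

## 2. The category

The letters $H,K,L$ denote closed connected subgroups of $G$. There are countably many of these. Cohomology is rational, rings and modules are graded, and morphisms preserve degree. Put
$$R_L=\prod_{\tilde L}H^*(B(G/\tilde L))=B_L\otimes_{\mathbb Q}P_L,\qquad B_L=\prod_{\tilde L}\mathbb Q,\qquad P_L=H^*(B(G/L)).$$
The products are formed degreewise, over the closed subgroups $\tilde L$ with identity component $L$. For $L\subseteq K$, inflation $R_K\to R_L$ is induced by the inclusion $P_K\subseteq P_L$ and the map $\tilde L\mapsto \tilde LK$ of index sets. The latter is surjective because $G/L\to G/K$ splits.

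A nontrivial character $\alpha$ of $G$ has an *Euler class* $e_L(\alpha)\in R_L$. Its component at $\tilde L$ is $c_1(\alpha)$ if $\tilde L\subseteq\ker\alpha$, and $1$ otherwise. Thus $e_L(\alpha)=1$ if $\alpha|_L\ne1$. Otherwise $e_L(\alpha)=\varepsilon c_1(\alpha)+(1-\varepsilon)$ for an idempotent $\varepsilon\in B_L$. It is a nonzerodivisor, it generates a graded ideal, and inverting it gives a graded ring.

An *interval* is a pair $[L,K]$ with $L\subseteq K$. We write $[L,K]\le[L',K']$ if $L'\subseteq L\subseteq K\subseteq K'$. Inflation and localization make
$$\mathcal O_{L,K}=R_L\big[e_L(\alpha)^{-1}:\alpha|_K\neq1\big]$$
a diagram of rings on the poset of intervals. Note that $\mathcal O_{K,K}=R_K$.

**Definition.** $\mathcal A$ is the category of modules $M$ over this diagram such that $\mathcal O_\tau\otimes_{\mathcal O_\sigma}M_\sigma\to M_\tau$ is an isomorphism for all intervals $\sigma\le\tau$.

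This is the description in [3, §5], where $[L,K]$ is written $(G/K)_{G/L}$. The condition for enlarging $K$ is called *quasi-coherence*, and the condition for shrinking $L$ is called *extendedness*. In the notation of [3, §2], we have $\phi^KM=M_{K,K}$ and $M(K)=M_{1,K}$. The conditions there are stated after applying $\mathcal O_{1,L}\otimes_{R_L}-$. This makes no difference, since the next lemma shows that this functor is exact and faithful.

**Lemma 1.** *The maps in the diagram $\mathcal O$ are flat. For $L\subseteq K$ and any $R_K$-module $N$, both maps*
$$N\longrightarrow R_L\otimes_{R_K}N\longrightarrow \mathcal O_{L,K}\otimes_{R_K}N$$
*are injective.*

*Proof.* Write $P_L=P_K[t_1,\dots,t_d]$ with the $t_i$ in $H^2$. Then
$$R_L\otimes_{R_K}N=(B_L\otimes_{B_K}N)[t_1,\dots,t_d].$$
Every module over $B_K$, a product of fields, is flat. So inflation is flat, and hence so are the maps in $\mathcal O$.

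A section of $\tilde L\mapsto\tilde LK$ gives a retraction of the ring map $B_K\to B_L$, so the first map is injective. If $\alpha$ is trivial on $L$ but not on $K$, then $c_1(\alpha)$ is a nonzero rational multiple of a monic linear polynomial in some $t_i$. It therefore acts injectively on $R_L\otimes_{R_K}N$, and so does $e_L(\alpha)$. Thus the second map is injective. ∎

By flatness, $\mathcal A$ is abelian. Kernels, colimits and tensor products are computed at each interval, so filtered colimits are exact. Lemma 1 also shows that $M_{K,K}$ embeds in the localization $M_{1,K}$ of $M_{1,1}$. Hence
$$M_{1,1}=0\quad\Longrightarrow\quad M=0. \tag{1}$$

The objects whose values are countably generated form, up to isomorphism, a set of generators. This follows by Gabber's standard argument. Start with a homogeneous element of some value of $M$. For each element $x\in M_\tau$ obtained so far, adjoin its images under all structure maps. For each $\sigma\le\tau$, also adjoin finitely many homogeneous elements of $M_\sigma$ whose images have $x$ in their span. Iterating gives countably many elements. For the submodules they span, the base change maps are surjective by construction and injective by flatness.

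So $\mathcal A$ is a Grothendieck category. In any such category, every object has an injective hull [7, Chapter II, §6].

## 3. Test objects

### Twists

For $[L,K]\le[L',K']$, the image of $e_L(\alpha)$ in $\mathcal O_{L',K'}$ is a unit multiple of $e_{L'}(\alpha)$. Indeed, the two are equal if $\alpha|_L=1$, and both are units otherwise.

Let $V=\sum n_\alpha\alpha$ be a finite formal integer combination of nontrivial characters, and put $e_L(V)=\prod e_L(\alpha)^{n_\alpha}$. By the preceding remark, the graded submodules
$$\mathcal O(V)_{L,K}=e_L(V)^{-1}\mathcal O_{L,K}\subseteq\mathcal O_{L,G}$$
form an object of $\mathcal A$, and $\mathcal O(V)\otimes\mathcal O(W)=\mathcal O(V+W)$. Put $M(V)=\mathcal O(V)\otimes M$.

A *twist* is a functor $M\mapsto\Sigma^nM(V)$, where $\Sigma^n$ shifts degrees. Twists are autoequivalences, so they preserve injectives. The inclusion $\mathcal O\subseteq\mathcal O(\alpha)$ gives a natural map $M\to M(\alpha)$, compatible with twists. If we forget gradings and use the basis $e_L(\alpha)^{-1}$, this map is multiplication by $e_L(\alpha)$ at $[L,K]$.

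### Objects killed by Euler classes

From now on, $A$ denotes a linearly independent set of characters, possibly empty. Let $K_A$ be the identity component of their common kernel, so $\dim K_A=r-|A|$. A character $\beta$ enlarges $A$ to an independent set $A\cup\beta$ exactly when $\beta|_{K_A}\ne1$. Define
$$M[A]=\bigcap_{\alpha\in A}\ker\big(M\to M(\alpha)\big),\qquad M/A=\operatorname{coker}\Big(\bigoplus_{\alpha\in A}M(-\alpha)\to M\Big).$$
We say that $N$ is *killed by $A$* if $N[A]=N$. We record four facts, writing $K=K_A$.

**(F1)** *If $N$ is killed by $A$, then $N_{L,H}=0$ unless $H\subseteq K$.*

If $H\not\subseteq K$, some $\alpha\in A$ is nontrivial on $H$. Then $e_L(\alpha)$ acts both invertibly and as zero.

**(F2)** *For such $N$, let $N^\infty=\varinjlim N(V)$, over the sums $V$ of characters nontrivial on $K$. Then*
$$N^\infty_{L,H}=N_{L,K}=\mathcal O_{L,K}\otimes_{R_K}N_{K,K}\qquad(H\subseteq K),$$
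*and the other values of $N^\infty$ are zero.*

This holds because $\bigcup_V\mathcal O(V)_{L,H}=\mathcal O_{L,K}$ for $H\subseteq K$.

**(F3)** *The ring $(\mathcal O/A)_{K,K}$ is a nonempty finite product of copies of $\mathbb Q$.*

The idempotents $1-\varepsilon$ in the Euler classes kill everything except the finitely many factors of $R_K$ with $\tilde K\subseteq\bigcap_{\alpha\in A}\ker\alpha$. Each of these factors is the polynomial ring on the $c_1(\alpha)$, $\alpha\in A$.

**(F4)** *If $\beta|_K\neq1$, then $\mathcal O/A\to(\mathcal O/A)(\beta)$ is a monomorphism.*

For $L\subseteq K$ we have $(\mathcal O/A)_{L,L}=R_L\otimes_{R_K}(\mathcal O/A)_{K,K}$, on which $e_L(\beta)$ acts injectively by Lemma 1. All other nonzero values are localizations of these.

A *test object* is a twist of a nonzero direct summand of some $\mathcal O/A$.

**Lemma 2.** *Every nonzero object $M$ contains a test object.*

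*Proof.* Choose $A$ maximal such that $N=M[A]\ne0$, and put $K=K_A$. For $\beta|_K\ne1$, the kernel of $N\to N(\beta)$ is $M[A\cup\beta]=0$. Thus $N\subseteq N^\infty$, and (F2) gives $N_{K,K}\neq0$.

By (F3), there are a primitive idempotent $\eta\in(\mathcal O/A)_{K,K}$ and a nonzero homogeneous element $y\in\eta N_{K,K}$. After shifting $M$, we may assume that $y$ has degree zero. The inflations of $\eta$ to the rings $(\mathcal O/A)_{L,H}$, for $H\subseteq K$, cut out a summand $X$ of $\mathcal O/A$ with $X_{K,K}=\mathbb Q\eta$.

By (F2) and flatness, the injection $X_{K,K}\to N_{K,K}$ sending $\eta$ to $y$ induces a monomorphism $X^\infty\to N^\infty$. By (F4), we may therefore regard $X$ as a subobject of $N^\infty$.

Now $X_{1,1}$ is a cyclic submodule of the localization $N_{1,K}$ of $N_{1,1}$. So $e_1(V)X_{1,1}\subseteq N_{1,1}$ for some sum $V$ of characters nontrivial on $K$. The image of $X(-V)\subseteq X$ in $N^\infty/N$ then vanishes at $[1,1]$, and is zero by (1). Hence $X(-V)\subseteq N\subseteq M$. ∎

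## 4. Flag cohomology

For $M\in\mathcal A$, define a complex of vector spaces by
$$C^p(M)=\prod_{K_0\subsetneq\dots\subsetneq K_p}M^0_{K_0,K_p},\qquad (dz)_{K_0\dots K_{p+1}}=\sum_{i=0}^{p+1}(-1)^iz_{K_0\dots\widehat{K_i}\dots K_{p+1}}.$$
Here $M^0$ denotes the degree-zero part, and each term of the sum is sent to $M_{K_0,K_{p+1}}$ by the structure map. Write $h^p(M)$ for the cohomology.

A $0$-cocycle amounts to a compatible family of degree-zero elements of all the $M_{L,K}$. Thus $h^0(M)=\operatorname{Hom}(\mathcal O,M)$, and so
$$h^0(M[A])=\operatorname{Hom}(\mathcal O/A,M). \tag{2}$$
Dimensions increase strictly along a chain of connected subgroups. Hence (F1) gives
$$h^p(N)=0\quad\text{if $N$ is killed by $A$ and $p>r-|A|$.} \tag{3}$$

The infinite products in $C^\bullet$ do not commute with filtered colimits, so we also use finite approximations. Enumerate the connected subgroups. Let $\mathcal P_n$ be the finite set of subgroups generated by subsets of the first $n$. Using only chains in $\mathcal P_n$ gives a complex $C_n^\bullet(M)$, with cohomology $h^p_n(M)$.

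Both $h^*$ and $h_n^*$ take short exact sequences to long exact sequences, and $h_n^*$ commutes with filtered colimits.

**Lemma 3.**

(a) *If $N$ is killed by $A$, then $h_n^p(N^\infty)=0$ for all $n$ and all $p\ge1$.*

(b) *If $h_n^p(M)=0$ for all $n$ and all $p\geq1$, then $h^p(M)=0$ for all $p\ge2$.*

(c) *If $I$ is injective, then $h^1(I[A])=0$.*

*Proof.* (a) Put $K=K_A$. The members of $\mathcal P_n$ contained in $K$ have a greatest element $K^*$. By (F2), only chains in $K^*$ contribute, and the coefficient group $N^0_{K_0,K}$ of a chain depends only on its first term. Given a $p$-cocycle $z$ with $p\geq 1$, we may therefore put
$$w_{K_0\dots K_{p-1}}=(-1)^pz_{K_0\dots K_{p-1}K^*},$$
interpreted as zero if $K_{p-1}=K^*$. Then $dw=z$. This is immediate on chains ending in $K^*$. On any other chain it is the cocycle identity for that chain with $K^*$ appended.

(b) Let $z$ be a $p$-cocycle with $p\ge2$. Choose $w_n\in C_n^{p-1}(M)$ with $dw_n=z|_{\mathcal P_n}$. Since $h_n^{p-1}(M)=0$, we have $w_{n+1}|_{\mathcal P_n}-w_n=du$ for some $u$. Extend $u$ by zero and subtract its coboundary from $w_{n+1}$. Doing this successively makes the $w_n$ compatible. They then define a cochain $w$ with $dw=z$.

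(c) Put $N=I[A]$ and let $z\in C^1(N)$ be a cocycle. Set $z_{LL}=0$. Adjoin a free generator of degree zero at each interval:
$$Y_{L,K}=N_{L,K}\oplus\mathcal O_{L,K}\,y_L.$$
For $[L,K]\le[L',K']$, extend the structure map of $N$ by $y_L\mapsto y_{L'}+z_{L'L}$. The cocycle identity says that these maps compose correctly. Thus $Y$ is an extension of $\mathcal O$ by $N$, and it lies in $\mathcal A$ by the five lemma. The elements $y_L\in Y_{L,L}$ form a $0$-cochain $y$ with $dy=z$.

Since $N$ is killed by $A$, the displayed splitting shows that $N\to Y/A$ is a monomorphism. Extend the inclusion $N\to I$ to a map $Y/A\to I$. Its image is killed by $A$, so it lies in $N$. We obtain a retraction $\rho:Y\to N$, and $z=d(\rho y)$. ∎

## 5. Injectives are divisible and acyclic

**Proposition 4.** *Let $I$ be injective and let $A$ be independent.*

(i) *For every character $\beta$ nontrivial on $K_A$, the sequence*
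$$0\to I[A\cup\beta]\to I[A]\to I[A](\beta)\to0$$
*is exact.*

(ii) *$h^p_n(I[A])=0$ and $h^p(I[A])=0$ for all $n$ and all $p\ge1$.*

*Proof.* We use downward induction on $|A|$, for all injectives at once. When $|A|=r$ there is no such $\beta$, and the argument below uses no inductive hypothesis. Put $N=I[A]$.

(i) Only surjectivity needs proof. Let $D$ and $Q$ be the image and cokernel of $N\to N(\beta)$. In the exact sequence
$$h^1(N)\to h^1(D)\to h^2(I[A\cup\beta]),$$
the first term vanishes by Lemma 3(c) and the last by induction. Thus $h^1(D)=0$, and $h^0(N(\beta))\to h^0(Q)$ is surjective.

By (2), the map $h^0(N)\to h^0(N(\beta))$ is the restriction
$$\operatorname{Hom}(\mathcal O/A,I)\to\operatorname{Hom}\big((\mathcal O/A)(-\beta),I\big).$$
This is surjective by (F4) and the injectivity of $I$. The composite $h^0(N)\to h^0(Q)$ is therefore both surjective and zero, so $\operatorname{Hom}(\mathcal O,Q)=0$.

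The same argument applies to every twist of $I$. Hence no twist of $\mathcal O$ has a nonzero map to $Q$. Test objects are quotients of twists of $\mathcal O$, so $Q=0$ by Lemma 2.

(ii) Let $p\geq1$ and $\beta|_{K_A}\neq1$. Apply (i) to the injective $I(V)$. Since $h^p_n(I(V)[A\cup\beta])=0$ by induction, the map
$$h_n^p(N(V))\to h_n^p(N(V+\beta))$$
is injective for every $V$. Therefore $h_n^p(N)$ embeds in
$$\varinjlim h_n^p(N(V))=h_n^p(N^\infty),$$
which is zero by Lemma 3(a). Lemma 3(b) now gives $h^p(N)=0$ for $p\ge2$, and Lemma 3(c) covers $p=1$. ∎

## 6. Proof of the theorem

Let $M\to I^\bullet$ be any injective resolution, and put $c=|A|$. The cohomology objects of the complex $I^\bullet[A]$ satisfy
$$\mathcal H^q(I^\bullet[A])=0\quad(q>c),\qquad \mathcal H^c(I^\bullet[A])\cong (M/A)\Big(\sum_{\alpha\in A}\alpha\Big). \tag{4}$$
This is clear for $A=\emptyset$. It passes from $A$ to $A\cup\beta$ by the exact sequence
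$$\mathcal H^{q-1}(I^\bullet[A])\to\mathcal H^{q-1}(I^\bullet[A])(\beta)\to\mathcal H^q(I^\bullet[A\cup\beta])\to\mathcal H^q(I^\bullet[A])$$
provided by Proposition 4(i).

**Lower bound.** Take $M=\mathcal O$ and $|A|=r$. By (4) and (F3), $\mathcal H^r(I^\bullet[A])\ne0$. So every injective resolution of $\mathcal O$ has $I^r\ne0$.

**Upper bound.** Let $M$ and $A$ be arbitrary, and let $Z$ be the kernel of $I^c[A]\to I^{c+1}[A]$. By (4), the sequence
$$0\to Z\to I^c[A]\to I^{c+1}[A]\to\cdots$$
is exact. By Proposition 4(ii), it is an acyclic resolution for $h^*$, so applying $h^0$ to it computes $h^*(Z)$. By (2), this gives
$$\operatorname{Ext}^{c+p}(\mathcal O/A,M)\cong h^p(Z)\qquad(p\ge1).$$
Take $p=r+1-c$. Since $Z$ is killed by $A$, (3) shows that $\operatorname{Ext}^{r+1}(\mathcal O/A,M)=0$. As this holds for every $M$, it follows that $\operatorname{Ext}^{r+1}(X,M)=0$ for every test object $X$.

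Now let $S=\ker(I^r\to I^{r+1})$, and let $E$ be its injective hull. Suppose that $E/S\neq0$. By Lemma 2 it contains a test object $X$. Since
$$\operatorname{Ext}^1(X,S)=\operatorname{Ext}^{r+1}(X,M)=0,$$
this lifts to a nonzero subobject of $E$ meeting $S$ in zero. That is impossible, because $S$ is essential in $E$.

Hence $S=E$ is injective, and $M$ has an injective resolution of length at most $r$. ∎

## 7. Two remarks

Neither remark is used in the proof.

### Sums of injectives need not be injective

Let $r=2$. For each circle subgroup $K$, regard $J_K=H_*(B(G/K))$ as an $R_K$-module through the factor indexed by $K$ itself. Put $N_K=\mathcal O_{1,K}\otimes_{R_K}J_K$. The standard injective $I(K)=f_K(J_K)$ of [2] has value $J_K$ at $[K,K]$, value $N_K$ at $[1,1]$ and $[1,K]$, and value zero elsewhere.

For $T=\bigoplus_KI(K)$, the complex $C^\bullet(T)$ is
$$\Big(\bigoplus_KN_K^0\Big)\times\prod_KJ_K^0\longrightarrow\prod_KN_K^0.$$
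Writing $Q_K=N_K^0/J_K^0$, we obtain
$$h^1(T)=\prod_KQ_K\Big/\bigoplus_KQ_K.$$
Now $J_K^0=\mathbb Q$. By the proof of Lemma 1, $N_K^0$ contains $B_1\otimes_{B_K}J^0_K=\prod_F\mathbb Q$, where $F$ runs over the finite subgroups of $K$. So every $Q_K$ is nonzero. There are infinitely many circles, so $h^1(T)\ne0$. By Lemma 3(c) with $A=\emptyset$, the object $T$ is not injective.

Thus the assertion in [3, §4.1] that sums of realizable injectives are injective, cited there from [2, 5.2], fails for the category as defined in those papers. The theorem itself holds for that category without modification, as proved above.

### The torsion functor

The other principal result of [3] constructs right adjoints to the inclusions of $\mathcal A$ into extended $\mathcal O$-modules and into all $\mathcal O$-modules. Their existence, without explicit formulas, follows from Section 2. Both inclusions preserve colimits, and by the special adjoint functor theorem every colimit-preserving functor out of a Grothendieck category has a right adjoint.
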